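# Derivation of GARCH processes from deterministic dealers, with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a market of many deterministic dealers in which only the initial state is random. For a wide class of feedback rules we prove that the price stays close to an explicit random walk, and that feedback sets only the rate at which the walk is run. If the dealers respond quadratically to the returns of past trading sessions, the returns follow a Gaussian ARCH or GARCH process up to an explicit error. Every stationary Gaussian GARCH(p,q) process arises in this way. For the original rule of Sato and Takayasu with small steps, the first $n$ price changes in a large market are all $O(\log^3 n)$, so they are not ARCH(1). The results concern times at which only a small fraction of the dealers has traded.

## 1 Introduction

Changes of market prices have power-law tails (Mantegna et al. 1995), and the ARCH and GARCH processes reproduce such tails (Engle 1982, Bollerslev 1986). Deterministic dealer models describe the market at the level of individual traders (Takayasu et al. 1992). Sato and Takayasu (2001a) argued that the price changes of such a model are approximately ARCH(1), and then obtained GARCH(1,1) for a variant (Sato et al. 2001b). Both arguments are heuristic. They treat the waiting time between trades, and the coefficients of the dealers who trade, as independent of the preceding price change.

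Later work has mostly used stochastic agents. Stochastic dealer models have been solved for two dealers (Yamada et al. 2009) and in a mean-field approximation (Kanazawa et al. 2018). GARCH models have been derived from a Kyle-type market (Vodret et al. 2022) and from a prescribed pricing formula with Gaussian order flow (Nakagawa et al. 2024). Scaling limits of self-exciting order flow give rough volatility (El Euch et al. 2018, Muhle-Karbe et al. 2026, Ramachandran 2026). All of these models receive fresh noise as they run. The closest exact result for deterministic motion is that of Piasecki et al. (1996). They showed that the front between two annihilating gases of a single speed is a random walk, and left general speed distributions open.

In this article we prove that the same walk governs the price when the dealers have a continuum of speeds that depend on the price history (Theorem 1). This gives a rigorous form of Clark's (1973) idea that the price is a random walk run on a trading clock. From it we derive ARCH and GARCH processes, including their independent Gaussian innovations (Theorem 2 and Corollary 2). To our knowledge this is the first proof that a deterministic order-matching market generates them. The proof also corrects the earlier picture. The conditional variance is proportional to the dealers' mean speed, not their mean squared speed, so ARCH requires a quadratic response.

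The second chapter recalls the ARCH processes and the third defines the market. The fourth contains the derivation, and the fifth gives conclusions and limitations.

## 2 The ARCH and GARCH processes

Let $Z_1,Z_2,\dots$ be independent standard normal variables. Let $\alpha_0>0$ and $\alpha_j\ge0$, with $0<\sum_{j\ge1}\alpha_j<\infty$. The ARCH($\infty$) process started from $Y_k=0$ $(k\le0)$ is

$$Y_k=\bar\sigma_kZ_k,\qquad \bar\sigma_k^2=\alpha_0+\sum_{j\ge1}\alpha_jY_{k-j}^2. \tag{1}$$

We assume that for some $\rho\in(0,1]$

$$\sup_k\langle\bar\sigma_k^{2\rho}\rangle<\infty. \tag{2}$$

This holds with $\rho=1$ if $\sum_{j\ge1}\alpha_j<1$. Every strictly stationary GARCH(p,q) process satisfies a recursion of the form (1) and has a finite moment of some positive order (Berkes et al. 2003). Its volatility dominates that of the process started from zero, so (2) holds in this case too.

ARCH(1) has a stationary ergodic solution when $\langle\log\alpha_1Z^2\rangle<0$, that is, when $\alpha_1<3.56\ldots$. Its tail is

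$$\Pr(|Y|>x)\sim \mathrm{const}\cdot x^{-\beta},\qquad \alpha_1^{\beta/2}\langle|Z|^\beta\rangle=1,\quad\beta>0, \tag{3}$$

and the largest of $n$ consecutive values is of order $n^{1/\beta}$ (Kesten 1973, de Haan et al. 1989).

## 3 Dealer model

We use the market of Sato et al. (2001a) and allow more general feedback. There are $N$ dealers, each with the same spread $\Lambda$. We choose the price unit so that $\Lambda=N/2$.

### 3.1 Market mechanism

At each step $t=1,2,\dots$ the dealers first revise their quotes. Let $M_t$ be the highest bid of a buyer and $m_t$ the lowest ask of a seller. Ties are broken by a fixed rule.

If $M_t\ge m_t$, these two dealers trade at the price $P_t=(M_t+m_t)/2$. The buyer then becomes a seller with ask $M_t+\Lambda$, and the seller becomes a buyer with bid $m_t-\Lambda$. Otherwise $P_t=P_{t-1}$.

We write $T_t$ for the number of trades up to step $t$. We write $\Delta_t$ for the price change at the last trade before step $t$, with $\Delta_t=0$ if there is none.

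### 3.2 Dealer algorithm

Each dealer has a fixed type $\theta=(a,c)\in\Theta=[0,1]\times[-1,1]$. At step $t$ a buyer raises his bid, and a seller lowers his ask, by

$$v_t(\theta)=a f_t(c).$$

The function $f_t$ may depend in any measurable way on the times and prices of earlier trades. The original rule is

$$f_t(c)=\alpha\,|1+c^*c\,\Delta_t|. \tag{4}$$

We also consider rules based on sessions of $\tau$ steps. For a parameter $\nu$ that sets the trading volume, put

$$r_k=\frac{P_{k\tau}-P_{(k-1)\tau}}{\sqrt\nu},\qquad f_t(c)=\frac{4\nu}{\tau}F_k(c)\quad\text{for }(k-1)\tau<t\le k\tau. \tag{5}$$

Here $F_k$ depends on the past returns $r_1,\dots,r_{k-1}$, and $r_k=0$ for $k\le0$.

For a function of $c$, let $\langle f\rangle$ be the uniform average over $[-1,1]$. Let $|I|$ be the uniform probability of a set $I$. Fix $K_0\ge1$ and $\gamma\in(0,1]$. We call $f\ge0$ *admissible* if $\langle f\rangle>0$ and, for all $c,c'$ and all Borel sets $I$,

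$$|f(c)-f(c')|\le K_0\langle f\rangle|c-c'|,\qquad \langle f1_I\rangle\ge K_0^{-1}|I|^{1+1/\gamma}\langle f\rangle. \tag{6}$$

We assume that every $f_t$ is admissible. Constants are admissible. So are convergent positive combinations of admissible functions.

For $p\ge1$ and every real $x$, the function $|1+cx|^p$ is admissible with $\gamma=1/p$ and $K_0=2p\,8^p$. To see this, put $l(c)=|1+cx|/(1+|x|)$. Then $l\le1$, and $l^p$ is $p$-Lipschitz. If the slope $|x|/(1+|x|)$ is at least $1/4$, then $|\{l\le z\}|\le4z$. If it is smaller, then $l>1/2$ and the same bound holds. Hence $l>|I|/8$ on at least half of $I$, and $\langle l^p1_I\rangle\ge\frac12 8^{-p}|I|^{1+p}$. Both parts of (6) follow.

### 3.3 Initial conditions and parameters

The dealers start independently. Each is a buyer or a seller with probability $1/2$. Each has a depth $x$ uniform on $[0,\Lambda]$ and a type drawn from the uniform probability $\mu$ on $\Theta$. A buyer bids $-x$ and a seller asks $x$. We put $P_0=0$, at the boundary between bids and asks, which avoids an artificial first jump of $\Lambda/2$. Nothing after time zero is random.

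Define the mean speed and the *clock* by

$$d_t=\int v_t\,d\mu=\tfrac12\langle f_t\rangle,\qquad u_t=d_1+\dots+d_t.$$

With $K=8K_0$, eq. (6) gives

$$0\le v_t\le Kd_t,\qquad |v_t(\theta)-v_t(\theta')|\le Kd_t\|\theta-\theta'\|_\infty. \tag{7}$$

Only one pair can trade per step, so we require small steps:

$$d_t\le\lambda(1+|\Delta_t|),\qquad \lambda=\frac1{680K^2}. \tag{8}$$

Rule (4) satisfies this whenever $\alpha\le\lambda$ and $\alpha c^*\le\lambda$. We have not optimized $\lambda$.

## 4 From microscopic to mesoscopic

### 4.1 The price as a random walk

Let $\Gamma_1<\Gamma_2<\cdots$ and $\Gamma'_1<\Gamma'_2<\cdots$ be the points of two independent unit-rate Poisson processes, with $\Gamma_0=\Gamma_0'=0$. Put

$$X_n=\tfrac12(\Gamma'_n-\Gamma_n),\qquad V_n=\tfrac12(\Gamma'_n+\Gamma_n). \tag{9}$$

The steps of $X_n$ are independent, with density $e^{-2|x|}$ and variance $1/2$. This is the walk of Piasecki et al. (1996).

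Given a horizon $U$, call step $t$ *regular* if $u_t\le U$ and (8) holds at every step up to $t$.

**Theorem 1.** *There are constants $C_*$ and $U_0$, depending only on $K_0$ and $\gamma$, with the following property. Let $U\ge U_0$, $L=\log U$ and*

$$E=C_*L^3U^{(1-\gamma)/2}.$$

*The market and the walk (9) can be coupled so that, with probability at least $1-4KU/N-U^{-3}$, every regular step satisfies*

$$|P_t-X_{T_t}|\le E,\qquad |u_t-V_{T_t}|\le2E. \tag{10}$$

The proof occupies Sections 4.2 and 4.3. Below, $C$ denotes constants that depend only on $K_0$ and $\gamma$, and $o(E)$ refers to $U\to\infty$. Note that $L=o(E)$ and $\sqrt{LE}=o(E)$.

### 4.2 Exposing the dealers

**An infinite market.** We may assume $N>4KU$, since otherwise there is nothing to prove. While $u_t\le U$, induction on $t$ shows that all bids are at most $Ku_t$ and all asks are at least $-Ku_t$.

A dealer of depth greater than $2KU$ therefore cannot trade. A buyer who has traded asks at least $\Lambda-Ku_t>KU$, so he cannot trade again. The same holds for sellers.

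The number of dealers of depth at most $2KU$ is binomial with parameters $N$ and $4KU/N$. Its total variation distance from the Poisson law of the same mean is at most $4KU/N$ (Barbour et al. 1984). At this cost we replace the buyers and the sellers by independent Poisson processes of intensity $dx\,d\mu$ on $[0,\infty)\times\Theta$. We remove each dealer once he has traded.

**Two levels.** Put $b_0=b_0'=0$, and

$$Q_t=\tfrac12(b_t+b_t'),\qquad S_t=b_t-b_t'.$$

If a trade occurs at step $t$, set $b_t=M_t$ and $b_t'=m_t$. Otherwise let both equal the point of $[M_t,m_t]$ nearest to $Q_{t-1}$.

Thus $S_t\ge0$. At a trade $Q_t=P_t$, and at any other step $S_t=0$. We have $M_t\le b_t\le\max(M_t,Q_{t-1})$, and symmetrically for sellers. By (7),

$$b_t-b_{t-1}\le Kd_t,\qquad b'_t-b'_{t-1}\ge-Kd_t. \tag{11}$$

In particular $|b_t|,|b_t'|\le Ku_t$.

Let $A_t=v_1+\dots+v_t$ and

$$H_t(\theta)=\max_{0\le s\le t}\,(A_s(\theta)-b_s),$$

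so that $0\le H_t\le2Ku_t$. A buyer is *seen* by step $t$ if $x\le H_t(\theta)$. Every buyer who has traded has been seen. A buyer first seen at step $s$ bids exactly $b_s$ at that step.

For $R\subset\Theta$, let $D_t(R)$ be the number of seen buyers with type in $R$, and let $h_t(R)=\int_RH_t\,d\mu$. We omit $R$ when $R=\Theta$. Primes denote the same quantities for sellers, with $-b'_s$ in place of $b_s$. Let $\mathcal F_t$ be the information about all dealers seen by step $t$.

**Lemma.** *Almost surely at most one buyer is first seen at each step. For each fixed $R$ there is a unit-rate Poisson process $\Pi_R$ with $D_t(R)=\Pi_R(h_t(R))$ for all $t$. The same holds for sellers. The processes $\Pi=\Pi_\Theta$ and $\Pi'=\Pi'_\Theta$ are independent. For fixed $t$, their increments after $h_t$ and $h_t'$ are independent unit-rate Poisson processes, independent of $\mathcal F_t$.*

*Proof.* At step $t$, lower a level continuously from $Ku_t$ to $Q_{t-1}$, exposing the bids above it. Stop if it meets a remaining buyer. Then raise a level from $-Ku_t$ through the asks in the same way. If exactly one of the two sweeps has met a dealer, continue the other up to that dealer's quote, again stopping if it meets a dealer.

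The sweeps end at $b_t$ and $b_t'$, so they expose exactly the seen dealers. Each sweep runs through a Poisson process on the unexposed region and ends at a stopping time. By induction, the dealers still unexposed are conditionally Poisson. Almost surely no two of them are met together.

Give each sweep one unit of an auxiliary time. The number of exposed buyers with type in $R$ is then a counting process. Its compensator is the exposed measure over $R$, which is continuous. The counts of buyers and of sellers never jump together.

Counting processes with continuous compensators and no common jumps become independent unit-rate Poisson processes when each is run on its compensator (Meyer 1971). A process whose compensator stays bounded is continued independently. This gives $\Pi_R$ and the independence of $\Pi$ and $\Pi'$. The same argument applied after step $t$, conditionally on $\mathcal F_t$, gives the last claim. ∎

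We take $\Gamma_n$ and $\Gamma'_n$ to be the points of $\Pi$ and $\Pi'$. For $u_t\le U$ we have $\Gamma_{T_t}\le h_t\le2KU$, and likewise for sellers.

**A good event.** Consider the dyadic rectangles $R\subset\Theta$ whose relative side lengths are at least $1/(2U)$. There are $O(U^2)$ of them. Apply Bernstein's inequality to intervals with integer endpoints and take a union bound. This gives a constant $C_0\ge1$ such that, with probability at least $1-U^{-3}$,

$$|\Pi_R(z)-\Pi_R(y)-(z-y)|\le C_0\big(\sqrt{L(z-y)}+L\big) \tag{12}$$

for all these $R$, for both sides of the market, and for all $0\le y\le z\le2KU$.

Put $\varepsilon=1/(10K)$, so that $\lambda=\varepsilon/(68K)$. By (12), the length of an interval and the number of points in it satisfy

$$\text{number}\le(1+\varepsilon)\,\text{length}+CL,\qquad \text{length}\le(1+\varepsilon)\,\text{number}+CL. \tag{13}$$

The rest of the proof is deterministic and takes place on this event.

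### 4.3 Proof of Theorem 1

Write $n(t)=T_{t-1}$, with $n(0)=0$, and define the errors

$$e_t=b_t-u_t+\Gamma_{n(t)},\qquad e'_t=-b'_t-u_t+\Gamma'_{n(t)}.$$

Then

$$S_t=2(u_t-V_{n(t)})+e_t+e'_t,\qquad Q_t=X_{n(t)}+\tfrac12(e_t-e'_t). \tag{14}$$

We prove by induction over regular steps that

$$-6\varepsilon E\le e_t,\ e'_t\le E. \tag{15}$$

This is true at $t=0$. Assume it at all steps before $t$. By symmetry it suffices to treat $e_t$.

The argument compares two quantities. The first is the depth already exposed below the current level,

$$g_t(\theta)=H_t(\theta)-A_t(\theta)+b_t\ge0,\qquad g_t=\int g_t(\theta)\,d\mu=h_t-u_t+b_t.$$

The second is the number $w_t=D_t-n(t)$ of *waiting* buyers, who have been seen but have not traded before step $t$. They are related to the error by

$$e_t=g_t-(h_t-\Gamma_{n(t)}),\qquad w_t=\Pi(h_t)-\Pi(\Gamma_{n(t)}). \tag{16}$$

We shall show that $g_t\le E$ and that $w_t$ cannot much exceed $g_t$.

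**Step 1. The quotes cross only slightly.** By (13)–(15), every price change before step $t$ is at most $(1+6\varepsilon)E+CL\le2E$ in size. We claim that for $s<t$

$$S_s\le\varepsilon E,\qquad |u_s-V_{n(s)}|\le E. \tag{17}$$

The second bound follows from the first and (14). For the first, suppose that a trade occurs at $s$. Let $s_0\ge0$ be the last earlier step without a trade, and put $m=s-s_0$ and $z=u_s-u_{s_0}$.

By (11),

$$|Q_i-Q_{i-1}|\le Kd_i-\tfrac12(S_i-S_{i-1}).$$

Since $S_{s_0}=0$, these changes sum to at most $Kz$ over $s_0<i\le s$. For $s_0+3\le i\le s$ we have $\Delta_i=Q_{i-1}-Q_{i-2}$. Summing (8) therefore gives $z\le\lambda(m+4E+Kz)$, and hence $z\le2\lambda(m+4E)$.

Next, $n(s)-n(s_0)=m-1$ and $S_s\ge S_{s_0}$. So (13)–(15) give

$$\tfrac12(m-1)-CL\le V_{n(s)}-V_{n(s_0)}\le z+2E.$$

As $\lambda\le1/8$, it follows that $m\le13E$. By (11), $S_s\le2Kz\le68K\lambda E=\varepsilon E$.

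**Step 2. A modulus for the level.** Let $s\le s'<t$. Each of $\Gamma_{n(s')}-\Gamma_{n(s)}$ and $\Gamma'_{n(s')}-\Gamma'_{n(s)}$ is at most $2(u_{s'}-u_s+2E)$, by (17). The two intervals contain the same number of points. So (12) gives

$$|X_{n(s')}-X_{n(s)}|\le C_0\sqrt{2L(u_{s'}-u_s)}+o(E).$$

Since $b_s=Q_s+S_s/2$, eqs. (14), (15) and (17) show that $|b_{s'}-b_s|$ exceeds this bound by at most $(1+6.5\varepsilon)E$. Moreover,

$$b_t-b_{t-1}\le K\lambda(1+2E)\le\varepsilon E/20.$$

Put $\omega(\ell)=(1+7\varepsilon)E+C_0\sqrt{2L\ell}$. We have shown that

$$|b_{s'}-b_s|\le\omega(u_{s'}-u_s)\quad(s\le s'<t),\qquad b_t-b_s\le\omega(u_t-u_s)\quad(s\le t). \tag{18}$$

**Step 3. The bound on $g_t$.** Interpolate $A$ linearly as a function of the clock, and continue it to negative clock times with slope $2a$. Let $J_\ell(\theta)$ be its increment over $[u_t-\ell,u_t]$. Call $u_t-u_s$ the *age* of step $s$. Then

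$$g_t(\theta)=\max_{s\le t}\big(b_t-b_s-J_{u_t-u_s}(\theta)\big).$$

Both $J_\ell$ and $K\ell-J_\ell$ are nondecreasing in $\ell$. Also $J_\ell=a\varphi(c)$, where $\varphi$ is admissible and $\langle\varphi\rangle=2\ell$.

Applying (6) to the set $I=\{\varphi\le z\ell\}$ gives $|I|\le(K_0z)^\gamma$. Integrating over $a$, we obtain

$$\mu(J_\ell\le z\ell)\le C\psi(z),\qquad\psi(z)=z^\gamma\log(2+1/z). \tag{19}$$

Let $B\ge4$ be a constant. For those $j\ge0$ with $2^jBE\le U$, put

$$\ell_j=2^jBE,\qquad\omega_j=\omega(2\ell_j),\qquad\eta_j=\omega_j/\ell_j.$$

For large $U$ we have $1/U\le\eta_j\le1$, and there are $O(L)$ values of $j$. Using $E\le\omega_j\le2E+2C_0\sqrt{L\ell_j}$, we find

$$\begin{aligned}\Xi:=\sum_j\omega_j\psi(\eta_j)&\le CE\sum_{j\ge0}\frac{\log(2+2^jB)}{(2^jB)^\gamma}+CL^3U^{(1-\gamma)/2}\\&\le C\Big(\frac{\log B}{B^\gamma}+\frac1{C_*}\Big)E.\end{aligned}$$

The constants $C$ here, and the two that multiply $\Xi$ below, do not depend on $B$ or $C_*$. We fix $B$ and $C_*$ so large that both of those terms $C\Xi$ are at most $\varepsilon E$.

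For ages $\ell\le BE$, eqs. (11) and (18) give $b_t-b_s\le\min(K\ell,\Omega)$, where $\Omega=(1+8\varepsilon)E$. By the two monotonicity properties,

$$\min(K\ell,\Omega)-J_\ell\le\Omega-J_{\Omega/K}.$$

The right side is nonnegative and has integral $(1-1/K)\Omega$.

Ages in $(\ell_j,2\ell_j]$ contribute at most $\omega_j$ to $g_t(\theta)$. They contribute only on the set $\{J_{\ell_j}\le\omega_j\}$. Adding these bounds and using (19), we get

$$g_t\le(1-1/K)(1+8\varepsilon)E+C\Xi\le(1-10\varepsilon+9\varepsilon)E\le E. \tag{20}$$

**Step 4. The bound on $w_t$.** Take a waiting buyer of type $\theta$, first seen at a step $s$ of age $\ell$. We call $\ell$ his age. His present bid is $b_s+J_\ell(\theta)$, and it cannot exceed $b_t$. Thus

$$J_\ell(\theta)\le b_t-b_s. \tag{21}$$

*Ages at most $BE$.* Partition $\Theta$ into a fixed number of dyadic rectangles of diameter at most $\varepsilon/(KB)$. In a rectangle $R$, take the oldest waiting buyer of this age range, with data $\theta,s,\ell$. For $\theta'\in R$, eqs. (21) and (7) give

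$$\begin{aligned}H_t(\theta')-H_s(\theta')&\le g_t(\theta')+J_\ell(\theta')-(b_t-b_s)\\&\le g_t(\theta')+J_\ell(\theta')-J_\ell(\theta)\le g_t(\theta')+\varepsilon E.\end{aligned}$$

There are at most $1+D_t(R)-D_s(R)$ such buyers in $R$. Applying (13) and summing over $R$, we find at most $(1+\varepsilon)(g_t+\varepsilon E)+o(E)$ of them in all.

*Ages in $(\ell_j,2\ell_j]$.* Choose the integer $i_0\ge0$ with $\eta_j/2<2^{-i_0}\le\eta_j$. For $0\le i<i_0$, cut the strip $2^{-i-1}<a\le2^{-i}$ into $2^{i_0-i}$ equal boxes along $c$. Keep the strip $a\le2^{-i_0}$ as one box. Every box $R$ is among the rectangles in (12). It has $\mu(R)\ge\eta_j/4$, and hence

$$\omega_j\mu(R)\ge\frac{\omega_j^2}{4\ell_j}\ge L.$$

Suppose that $R$ contains a waiting buyer of this age range. Take the oldest, with data $\theta,s,\ell$. By (18) and (21), $J_\ell(\theta)\le\omega_j$. We claim that $J_\ell\le5K\omega_j$ throughout $R$.

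In the last box, $J_\ell\le2K\ell_j\eta_j=2K\omega_j$. In strip $i$, write $J_\ell=a\varphi(c)$. Then $\varphi\le2^{i+1}\omega_j$ at the buyer's type. Across the box $\varphi$ varies by at most $2K\ell_j\cdot2^{i+1}\eta_j=2^{i+2}K\omega_j$. Multiplying by $a\le2^{-i}$ proves the claim.

By the claim and (18), $H_{t-1}-H_s\le6K\omega_j$ on $R$. All buyers of this age range were seen before step $t$. Their number in $R$ is therefore at most

$$1+D_{t-1}(R)-D_s(R)\le C\omega_j\mu(R)+CL\le C\omega_j\mu(R).$$

Every occupied box lies in $\{J_{\ell_j}\le5K\omega_j\}$. By (19), the total over all boxes and all $j$ is at most $C\Xi\le\varepsilon E$.

Adding the two age ranges and using (20), we obtain $w_t\le g_t+4\varepsilon E$.

**Step 5. Conclusion.** By (13) and (16),

$$0\le h_t-\Gamma_{n(t)}\le(1+\varepsilon)w_t+CL\le g_t+6\varepsilon E. \tag{22}$$

Hence $-6\varepsilon E\le e_t\le g_t\le E$. This closes the induction, so (15) and (17) hold at all regular steps.

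One step of $X$ or $V$ has size at most $CL$. The first bound in (10) now follows from (14), applied at the last trade up to step $t$. The second follows from (17). ∎

### 4.4 The original rule

Let $p_s$ be the price at the $s$th trade, with $p_0=0$.

**Corollary 1.** *Consider rule (4) with $0<\alpha\le\lambda$ and $\alpha c^*\le\lambda$. Let $n\to\infty$ and $n/N\to0$. With probability tending to one,*

$$\max_{s\le n}|p_s-X_s|\le C\log^3n,\qquad \max_{1\le s\le n}|p_s-p_{s-1}|\le C\log^3n.$$

*Moreover, $p_{\lfloor ny\rfloor}/\sqrt{n/2}$, $0\le y\le1$, converges in law to standard Brownian motion.*

*Proof.* Apply Theorem 1 with $\gamma=1$ and $U=2n$. Since $d_t\ge\alpha/2$, there is a last step $t$ with $u_t\le U$. By Step 1, the next clock increment is at most $\lambda(1+2E)$. Thus $V_{T_t}\ge2n-CE$, which exceeds $V_n$ with probability tending to one. So the first $n$ trades occur at regular steps.

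The first bound is now (10). The second follows because the largest of $n$ steps of $X$ is $O(\log n)$. The last statement follows from Donsker's theorem. ∎

A process with the tail (3) would have a largest change of order $n^{1/\beta}$. The price changes in this regime are therefore not ARCH(1). In the original units the long-run variance per trade is $2\Lambda^2/N^2$, whatever the value of $c^*$ in this range.

The reason is that faster dealers meet sooner. The clock advances by one unit per trade on average, so the waiting time cannot be treated as independent of the speed. Sato et al. (2001b) expected nearly Brownian prices for small $\alpha c^*$ in their variant. Corollary 1 proves this for the original model.

### 4.5 Session returns

Feedback does control the number of trades in a fixed period. Under rule (5) put

$$\sigma_k^2=\langle F_k\rangle,$$

so that session $k$ advances the clock by $2\nu\sigma_k^2$.

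**Theorem 2.** *Let every $F_k$ be admissible, let $U$ be large and let $\tau\ge U/\lambda$. The market can be coupled with independent standard normal variables $Z_k$ so that, with probability at least $1-4KU/N-U^{-1}$,*

$$|r_k-\sigma_kZ_k|\le\delta:=\frac{C(E+LU^{1/4})}{\sqrt\nu} \tag{23}$$

*for every $k\le U$ with $2\nu\sum_{j\le k}\sigma_j^2\le U$.*

*Proof.* We work in the infinite market. Put $t_0=(k-1)\tau$, $t_1=k\tau$ and $z=2\nu\sigma_k^2$. If $u_{t_1}\le U$, then $d_t\le U/\tau\le\lambda$ for all $t\le t_1$, so these steps are regular.

Let $\xi(y)=\Pi(y)-y$ and $\xi'(y)=\Pi'(y)-y$. Then

$$X_n=\tfrac12\big(\xi(\Gamma_n)-\xi'(\Gamma_n')\big).$$

On the event (12), eqs. (20) and (22) put $\Gamma_{T_{t_0}}$ within $2E$ of $h_{t_0}$. Over the session, $V$ increases by $z+O(E)$ and $X$ changes by $O(\sqrt{LU})$. Since $\Gamma=V-X$, the point $\Gamma_{T_{t_1}}$ is within $C\sqrt{LU}$ of $h_{t_0}+z$. The same holds for sellers. Using (12) again, and then (10), we get

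$$\begin{aligned}P_{t_1}-P_{t_0}={}&\tfrac12\big[\xi(h_{t_0}+z)-\xi(h_{t_0})-\xi'(h'_{t_0}+z)+\xi'(h'_{t_0})\big]\\&+O(E+LU^{1/4}).\end{aligned}$$

The number $z$ is $\mathcal F_{t_0}$-measurable. By the Lemma, the bracket is built from two Poisson processes independent of $\mathcal F_{t_0}$. A centred unit-rate Poisson process can be coupled with a Brownian motion to within $CL$ on $[0,U]$, except with probability $U^{-3}/2$ (Komlós et al. 1975).

Hence there is a standard normal $G_k$, independent of $\mathcal F_{t_0}$, such that the bracket is $\sqrt{2z}\,G_k+O(L)$ outside an event of probability $U^{-3}$. As $\frac12\sqrt{2z}=\sqrt\nu\,\sigma_k$, this gives

$$\Pr\big(u_{t_1}\le U,\ |r_k-\sigma_kG_k|>\delta\big)\le2U^{-3}. \tag{24}$$

The variables $G_k$ need not be mutually independent. We repair this by a conditional coupling in the manner of Berkes et al. (1979). Draw $Z_k$ from the conditional law of $G_k$ given $\mathcal F_{t_1}$, using a fresh independent uniform variable.

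Then $Z_k$ has the same joint law with $\mathcal F_{t_1}$ as $G_k$ has. So it is standard normal and satisfies (24). It is also independent of $\mathcal F_{t_0}$ and the earlier uniform variables, which together determine $Z_1,\dots,Z_{k-1}$. A union bound over $k\le U$, and the coupling of Section 4.2, complete the proof. ∎

### 4.6 ARCH and GARCH

Let the dealers square the original response factor and apply it to past sessions:

$$F_k(c)=\sum_{j\ge1}\pi_j(1+c^*c\,r_{k-j})^2,\qquad\pi_j\ge0,\quad0<\sum_j\pi_j<\infty. \tag{25}$$

This is admissible with $\gamma=1/2$. Averaging over $c$ gives

$$\sigma_k^2=\alpha_0+\sum_{j\ge1}\alpha_jr_{k-j}^2,\qquad \alpha_0=\sum_j\pi_j,\qquad\alpha_j=\frac{c^{*2}\pi_j}3.$$

Every set of coefficients in (1) is obtained, by taking $c^{*2}=3\sum_{j\ge1}\alpha_j/\alpha_0$ and $\pi_j=3\alpha_j/c^{*2}$.

**Corollary 2.** *Use rule (25), and assume (2). Let $N,\tau\ge\nu^2$, with $\nu$ large. The market can be coupled with the process (1) so that, with probability $1-O(\nu^{-2\rho/5})$,*

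$$|r_k-Y_k|\le\nu^{-1/15}(1+|Y_k|)\qquad\text{for all }k\le\nu^{\rho/20}. \tag{26}$$

*Proof.* Take $U=\nu^{3/2}$, so that $\delta\le CL^3\nu^{-1/8}$. Drive (1) by the variables $Z_k$ of Theorem 2, and put $n=\lfloor\nu^{\rho/20}\rfloor$.

By (2), subadditivity of $y^\rho$ and Markov's inequality,

$$\sum_{k\le n}\bar\sigma_k^2\le\sqrt\nu/8$$

except with probability $O(n\nu^{-\rho/2})$. We work on this event and on the event of Theorem 2.

Put $\kappa=(\sum_{j\ge1}\alpha_j/\alpha_0)^{1/2}$. We show by induction that

$$|\sigma_k-\bar\sigma_k|\le(k-1)\kappa\delta\,\bar\sigma_k\qquad(k\le n).$$

This is trivial for $k=1$. Suppose it holds up to $k$. Since $n\kappa\delta\le1$, we have $\sigma_j\le2\bar\sigma_j$ for $j\le k$. Thus $2\nu\sum_{j\le k}\sigma_j^2\le U$, and (23) gives

$$|r_j-Y_j|\le(k-1)\kappa\delta|Y_j|+\delta\qquad(j\le k). \tag{27}$$

By Minkowski's inequality and $\bar\sigma_{k+1}\ge\sqrt{\alpha_0}$,

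$$\begin{aligned}|\sigma_{k+1}-\bar\sigma_{k+1}|&\le\Big(\sum_{j\ge1}\alpha_j(r_{k+1-j}-Y_{k+1-j})^2\Big)^{1/2}\\&\le(k-1)\kappa\delta\,\bar\sigma_{k+1}+\kappa\delta\sqrt{\alpha_0}\le k\kappa\delta\,\bar\sigma_{k+1}.\end{aligned}$$

This closes the induction. Finally, $n\delta\le CL^3\nu^{-3/40}=o(\nu^{-1/15})$, so (27) implies (26). ∎

With $\pi_1=1$ and all other weights zero, the limit is

$$Y_k=\sqrt{1+\tfrac13c^{*2}Y_{k-1}^2}\;Z_k.$$

These are the coefficients $\alpha_0=1$ and $\alpha_1=c^{*2}/3$ proposed by Sato et al. (2001a).

When $\langle\log\alpha_1Z^2\rangle<0$, the difference between $Y_k^2$ and its stationary version is multiplied by $\alpha_1Z_k^2$ at each step, so it tends to zero almost surely. By the ergodic theorem and (26), the empirical law of $|r_k|$, $k\le\nu^{\rho/20}$, converges in probability to the stationary law with tail (3). The power law thus appears in the statistics of a single deterministic trajectory.

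The square in (25) matters, as the last result shows.

**Corollary 3.** *Let $F_k(c)=|1+c^*c\,r_{k-1}|$ and $N,\tau\ge\nu^2$. As $\nu\to\infty$, the returns converge in finite-dimensional law to the chain*

$$Y_k=\langle|1+c^*c\,Y_{k-1}|\rangle_c^{1/2}Z_k,\qquad Y_0=0,$$

*where $\langle\cdot\rangle_c$ averages over $c$ only. This chain has exponential tail bounds, uniformly in $k$.*

*Proof.* Take $U=\nu\log\nu$ in Theorem 2, so that $\delta\to0$. Convergence follows by induction on $k$, because the variance is a continuous function of the previous return.

The conditional variance is at most $1+c^*|Y_{k-1}|/2$. For $y>0$ with $yc^*<4$, Jensen's inequality gives

$$\langle\cosh yY_k\rangle\le e^{y^2/2}\big(2\langle\cosh yY_{k-1}\rangle\big)^{yc^*/4}.$$

The exponent is less than one, so these moments are bounded in $k$. ∎

## 5 Conclusions

We have proved that the price in a large deterministic dealer market stays close to a random walk whose clock is the dealers' accumulated mean speed. Session returns are therefore asymptotically conditionally Gaussian, with a variance proportional to that speed. A quadratic response to past sessions yields ARCH(1) and every stationary Gaussian GARCH(p,q) process, with explicit errors over a growing number of sessions. A linear response yields exponential tail bounds. The original trade-by-trade rule, with small steps, does not yield ARCH(1).

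The results have two limitations. First, they stop before dealers who have traded return to the best quotes, that is, at $o(N)$ trades. Second, they require the small steps of eq. (8). The simulation of Sato et al. (2001a) has $N=100$ and, in our units, $\alpha=0.5$ and $\alpha c^*=3.9$. It lies outside our regime, and we make no claim about the tails observed there. Whether large steps or repeated trading can produce a true power law under the linear rule remains open.
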